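\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defini}[lem]{Definition}
\newtheorem*{main}{Main Theorem}
\newtheorem*{suppl}{Supplement}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ran}{ran}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\sc Sharp Low Frequency Asymptotics for Time-Harmonic Generalized
Maxwell Equations in Nonsmooth Exterior Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all pairs of polynomial weights for which the solution operator of the
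generalized Maxwell equations in an exterior domain has a low frequency expansion of a
given order. The result holds in every dimension $N\geq2$ and under the optimal
condition on the rate of decay of the medium. Short-range media need only be bounded and
measurable, and long-range media are admitted. The only hypothesis on the boundary is a
closed range condition, which we show to be necessary.

\medskip\noindent{\bf AMS MSC-Classifications} 35Q61, 78A25, 78A30
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Let $\Omega\subset\R^N$ be an exterior domain. We study, for $\omega\to0$, the solution
operator $\cL_\omega:f\mapsto u$ of
\[
(M+i\omega\Lambda)u=f,\qquad
M=\begin{bmatrix}0&\dv\\ \rot&0\end{bmatrix},\qquad
\Lambda=\begin{bmatrix}\varepsilon&0\\0&\mu\end{bmatrix}.
\]
Here $u=(E,H)$ and $f=(F,G)$ are pairs of forms of ranks $q$ and $q+1$, $\rot$ is the
exterior derivative, and $\dv$ is its negative formal adjoint. Let
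$\mathring R^p(\Omega)$ be the closure of the test $p$-forms in the graph norm of
$\rot$, and $D^p(\Omega)$ the maximal $L^2$-domain of $\dv$. A perfect conductor
corresponds to $D(M)=\mathring R^q(\Omega)\times D^{q+1}(\Omega)$. Then $M$ is
skew-adjoint, so $\cL_\omega$ exists for $\im\omega>0$. Real frequencies are reached by
limiting absorption. Whenever $M$ is applied to a locally square integrable form, the
boundary condition is understood.

We put $r=|x|$, $\rho=(1+r^2)^{1/2}$ and $U_R=\{r<R\}$. The space $L^2_s$ carries the
norm $\|f\|_s=\|\rho^sf\|$, and $B_{s,t}=B(L^2_s,L^2_t)$. Let $\Pi f$ be the unique
$u\in\ker M$ with $\Lambda u-f\perp\ker M$. Then $\Pi$ is bounded and selfadjoint in
$L^2$, and $\Pi_\reg=1-\Lambda\Pi$ maps into $\overline{\ran M}$. We always write
\[
z=-i\omega,\qquad
\ell(z)=\begin{cases}1,&N\text{ odd},\\ \log z,&N\text{ even}.\end{cases}
\]

Complete expansions for Helmholtz' equation with variable coefficients were obtained by
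Weck and Witsch \cite{WW}. Pauly \cite{P1,P2} carried their program over to Maxwell's
equations. For odd $N\geq3$, $1\leq q\leq N-2$ and $J\geq1$ he expands $\cL_\omega$ in
$B_{s,t}$, up to $\cO(|\omega|^J)$, into a Neumann sum and corrections of finite rank.
He assumes $|\Lambda-1|+r|\nabla\Lambda|=\cO(r^{-\tau})$ near infinity, excludes a
discrete set of weights $s$, and requires
\begin{equation}\label{old}
s>J+\tfrac12,\qquad -t>\max\{\tfrac12,J+2-\tfrac N2\},\qquad
\tau>\max\{\tfrac{N+1}2,s-t\}.
\end{equation}
Later Osterbrink and Pauly \cite{OP} obtained the static limit for mixed boundary
conditions in $\R^3$. Strohmaier and Waters \cite{SW} gave local expansions for the
Hodge Laplacian in all dimensions, for smooth geometries which are Euclidean outside a
compact set. Uniform resolvent estimates for Maxwell's equations in $\R^3$ appear in
\cite{DS}, and sharp low frequency estimates for scalar operators with smooth
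long-range coefficients in \cite{BB}. At nonzero frequencies, limiting absorption for
long-range systems goes back to Tamura \cite{T}.

In this paper we replace \eqref{old} by sharp conditions.

\medskip\noindent{\bf General Assumptions:}
\begin{itemize}
\item $N\geq2$ and $1\leq q\leq N-1$. After a dilation,
$\R^N\setminus\Omega\subset U_{1/2}$. We fix a smooth function $0\leq\eta\leq1$ with
$\eta=0$ in $U_{1/2}$ and $\eta=1$ outside $U_{3/4}$.
\item With $D_1=\{u\in D(M):u=0\text{ outside }U_1\}$,
\begin{equation}\tag{CR}\label{CR} M(D_1)\text{ is closed in }L^2.\end{equation}
This holds for Lipschitz domains and for all domains admitted in \cite{P2}
(Lemma \ref{mlcp}).
\item $\Lambda=1+V$ is measurable, Hermitian and uniformly positive definite, and
$|V|\leq c\rho^{-\tau}$ with $\tau>0$. Moreover, for some $\delta\in(0,1]$,
\begin{equation}\label{split}
V=V_1+V_2,\qquad |V_1|+\rho|\nabla V_1|+\rho|V_2|\leq c\rho^{-\delta},
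\end{equation}
with Hermitian $V_1,V_2$. For $\tau>1$ this is no restriction, and we then take $V_1=0$
and $\delta=\min\{1,\tau-1\}$. The media of \cite{P2} satisfy \eqref{split} for every
$\tau>0$.
\end{itemize}

\begin{main}
Let $J\in\mathbb N_0$ and
\begin{equation}\label{tau}\tau>\max\{0,J+1-N\}.\end{equation}
There are operators $\cN_0,\dots,\cN_J$ and polynomials $\Gamma_j(\ell)$,
$0\leq j\leq J+1-N$, of degree at most $1+j/N$ and with coefficients of finite rank,
which satisfy
\begin{equation}\label{rec}
M\cN_0=\Pi_\reg,\quad M\cN_j=\Lambda\cN_{j-1},\qquad
M\Gamma_0=0,\quad M\Gamma_j=\Lambda\Gamma_{j-1}\qquad(j\geq1)
\end{equation}
on forms of bounded support, such that for $s,t\in\R$ the following are equivalent.
\begin{itemize}
\item[\rm(a)] $s,-t>\max\{1/2,\,J+1-N/2\}$ and $s-t\geq J+1$.
\item[\rm(b)] For some $\hat\omega>0$ the map $\omega\mapsto\cL_\omega\in B_{s,t}$
extends continuously to $\{\im\omega\geq0,\ 0<|\omega|\leq\hat\omega\}$, and uniformly
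on this set
\begin{equation}\label{asym}
\cL_\omega+z^{-1}\Pi-\sum_{j=0}^{J-1}z^j\cN_j
-\sum_{j=0}^{J+1-N}z^{j+N-1}\Gamma_j\big(\ell(z)\big)=\cO(|\omega|^J)
\end{equation}
holds in $B_{s,t}$, each term being an element of $B_{s,t}$.
\end{itemize}
\end{main}

The hypotheses on $\Omega$ and $\Lambda$ are sharp in the following sense. Let $\chi_0$
be the indicator function of $U_1$.

\begin{suppl}
{\rm(i)} If \eqref{CR} fails, then $\chi_0(\cL_\omega+z^{-1}\Pi)\chi_0$ is unbounded as
$z\downarrow0$.

{\rm(ii)} Let $J\geq N$ and $\tau=J+1-N$. For every $\Omega$ there is a $C^1$-medium
with $|V|+\rho|\nabla V|\leq c\rho^{-\tau}$ for which $\cL_\omega$ is in no $B_{s,t}$
equal, up to $\cO(|\omega|^J)$, to a finite sum of terms $z^j(\log z)^pK_{jp}$ with
$-1\leq j\leq J$, $p\in\mathbb N_0$ and $K_{jp}\in B_{s,t}$.

{\rm(iii)} In $\Omega=\R^N$ there is a smooth isotropic medium with
$|V|+|\nabla V|\leq c\rho^{-1}$ for which $\chi_0\cL_\omega\chi_0$ is unbounded near
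each of the points $\omega=1,\frac12,\frac13,\dots$
\end{suppl}

By (iii), condition \eqref{split} cannot be dropped for $\tau\leq1$, and the rate
$\tau=0$ cannot be admitted in the $C^1$-class of \cite{P2}.

\medskip\noindent{\bf Remark A.}
For the classical equations ($N=3$, $q=1$) and $J\geq2$, the conditions
$s,-t>J+\frac12$ and $\tau>s-t>2J+1$ of \eqref{old} become $s,-t>J-\frac12$ and
$\tau>J-2$. No weights are excluded, and $\tau$ no longer depends on them.

\medskip\noindent{\bf Remark B.}
By \eqref{rec} the $\cN_j$ solve the iterated static problems, so they form a Neumann
sum. For odd $N$ the term $j=J+1-N$ in \eqref{asym} may be omitted. Under the
hypotheses of \cite{P2}, uniqueness of asymptotic expansions shows that \eqref{asym} is
the expansion found there. In particular $\cN_j$ equals Pauly's $\cL_0\cL^j\Pi_\reg$
for $j\leq N-2$, and differs from it by an operator of finite rank otherwise. Finally,
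$\Gamma_0(\ell)$ is $\ell$ times an operator of rank $\binom{N+1}{q+1}$, so for even $N$
the logarithms do occur.

\medskip\noindent{\bf Remark C.}
The rank $q=0$ gives the scalar Dirichlet problem. Let $q=0$ and $N\geq3$, let the
obstacle have interior points, and keep the other General Assumptions. If \eqref{tau}
and (a) hold with $N-2$ in place of $N$, then
$\cL_\omega=\sum_{j=-1}^Jz^jK_j(\ell(z))+\cO(|\omega|^J)$ in $B_{s,t}$, with polynomials
$K_j$. This is proved in Section \ref{zero}. We do not claim sharpness for $q=0$, and we
do not treat the case $q=0$, $N=2$.

\medskip
The proof works with
\[
T(z)=-z\cL_\omega=(\Lambda-z^{-1}M)^{-1},
\]
in which the medium is an additive perturbation. We pass between $\Omega$ and $\R^N$ by
cut-off operators which commute exactly with $M$, so that no power of $z$ is lost. The
medium is split at $r\approx1/|\omega|$, and all operators are estimated between dyadic
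shells. Several ingredients are classical: the shells \cite{AH}, the insertion of the
expanded free kernel into a resolvent formula \cite{JK}, and Mourre's differential
inequality \cite{M,ABG}. The rescaling of the far region is used similarly in
\cite{BB}.

\section{Expandable families and the static problem}

From now on $m=J+1$ and $\nu=N/2$. We fix $\alpha\in(m,N+\tau)$ and
$\sigma\in(\frac12,\frac{1+\delta}2]$.

\subsection{Expandable families}

For $k\geq1$ let $\chi_k$ be the indicator function of $\{2^{k-1}\leq r<2^k\}$, and let
$\chi_{\leq n}=\chi_0+\dots+\chi_n$. We regard operators between forms on $\Omega$ or
$\R^N$ as block matrices and write $\|A\|_{kl}=\|\chi_kA\chi_l\|$. An operator is
\emph{diagonal} if it commutes with all $\chi_k$. We consider pairs $(z,n)$ with
$\re z>0$, $\frac12\leq2^n|z|\leq2$ and $n$ large. Constants $c$ do not depend on $z$,
$n$ or the shell indices. Put $k\vee l=\max\{k,l\}$ and
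\[
e_{kl}=2^{-\nu|k-l|},\quad x_{kl}=|z|2^{k\vee l},\quad k'=\min\{k,n\},\quad
w_k=2^{\sigma(k-k')},
\]
\[
\phi_j(x)=x^j(1+|\log x|)^{\lfloor j/N\rfloor}.
\]
The $\phi_j$ are nondecreasing, $\phi_i\phi_j\leq\phi_{i+j}$, and
$\phi_j(ax)\leq ca^\alpha\phi_j(x)$ for $a\geq1$, $j\leq m$. Since
$|k-i|+|i-l|\geq|k-l|+2(i-k\vee l)_+$ and $(\alpha-N)_+<\tau$, we have
\begin{equation}\label{sum}
\sum_{i\geq0}e_{ki}\,2^{-\tau i}\,e_{il}\,2^{\alpha(i-k\vee l)_+}\leq c\,e_{kl}.
\end{equation}

\begin{defini}
A \emph{coefficient of order $j$} is an operator polynomial $A_j(\ell)$ of degree at
most $j/N$, independent of $z$ and $n$, such that the operator at each power of $\ell$
has block norms at most $c\,e_{kl}\phi_j(2^{k\vee l})$, and
\[
\|z^jA_j(\ell(z))\|_{kl}\leq c\,e_{kl}\phi_j(x_{kl})\qquad\text{for all }k,l.
\]
A family $A=A(z,n)$ is \emph{expandable} if, with coefficients $A_j$ of order $j$,
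\begin{align}
\|A\|_{kl}&\leq c\,w_kw_le_{k'l'}&&\text{for all }k,l,\label{E1}\\
\Big\|A-\sum_{j=0}^mz^jA_j(\ell(z))\Big\|_{kl}&\leq c\,e_{kl}x_{kl}^m
&&\text{for }k,l\leq n.\label{E2}
\end{align}
\end{defini}

For $k,l\leq n$, \eqref{E1} follows from \eqref{E2}. Expandability is preserved by sums,
by multiplication with $z$, and by composition with a fixed bounded diagonal operator.

\begin{lem}\label{prod}
Let $W$ and $W_n$ be diagonal with $\|W\|_{kk}+\|W_n\|_{kk}\leq c2^{-\tau k}$. Suppose
$W_n\chi_k=W\chi_k$ for $k<n$ and $W_n\chi_k=0$ for $k>n$. If $A$ and $\tilde A$ are
expandable, then so is $AW_n\tilde A$, with coefficients $\sum_{a+b=j}A_aW\tilde A_b$.
\end{lem}

\begin{proof}
The bound \eqref{E1} follows from $e_{k'i}e_{il'}\leq e_{k'l'}$. For the intermediate
shell $i$ put $y=x_{kl}2^{(i-k\vee l)_+}$, which dominates $x_{ki}$ and $x_{il}$. For
$a+b=j\leq m$,
\[
\phi_a(x_{ki})\phi_b(x_{il})\leq\phi_j(y)\leq c\,2^{\alpha(i-k\vee l)_+}\phi_j(x_{kl}),
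\]
and the same holds with $|z|$ replaced by $1$. By \eqref{sum}, $A_aW\tilde A_b$ is a
coefficient of order $j$, given by absolutely convergent block sums.

Now let $k,l\leq n$. We estimate the contribution of the shell $i$ to \eqref{E2},
divided by $e_{ki}2^{-\tau i}e_{il}$. If $i<n$, then $y\leq2$ and we multiply the two
expansions. The terms containing a remainder and those with $a+b>m$ are $\cO(y^m)$. If
$i\geq n$, then $y\geq\frac12$, and the product and each term of its expansion are
separately $\cO(y^\alpha)$. Both bounds are at most
$c\,x_{kl}^m2^{\alpha(i-k\vee l)_+}$, and \eqref{sum} applies.
\end{proof}

\begin{lem}\label{weights}
Let $s,t$ satisfy {\rm(a)} and $\sigma<s,-t$. If $A$ is expandable, then its
coefficients lie in $B_{s,t}$, and $A-\sum_{j\leq m}z^jA_j(\ell(z))=\cO(|z|^m)$ in
$B_{s,t}$.
\end{lem}

\begin{proof}
If $m<N$, put $a=m$. If $m\geq N$, then $s-t>2m-N\geq m$, and we take $a>m$ close to
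$m$. In both cases $s,-t>a-\nu$ and $s-t\geq a$, and $\phi_j(x)\leq cx^a$ for
$x\geq\frac12$, $j\leq m$. For some $\epsilon>0$,
\begin{equation}\label{schur}
2^{tk-sl}e_{kl}2^{a(k\vee l)}\leq2^{-\epsilon|k-l|}.
\end{equation}
Indeed, for $k\geq l$ the exponent on the left is $(t+a-\nu)(k-l)-(s-t-a)l$, and the
case $k\leq l$ is symmetric. By Schur's test the coefficients lie in $B_{s,t}$. For the
same reason the blocks in \eqref{E2}, and the blocks of $z^jA_j$ with $k\vee l>n$,
contribute $\cO(|z|^m)$. It remains to consider the blocks of $A$ with $k\vee l>n$. There
\eqref{E1} and \eqref{schur}, applied to $k',l'$, give
\[
2^{tk-sl}\|A\|_{kl}\leq
c\,2^{-an}\,2^{(t+\sigma)(k-k')+(\sigma-s)(l-l')-\epsilon|k'-l'|}.
\]
The sum of these numbers is $\cO(2^{-an})$.
\end{proof}

\subsection{The static problem}

We have $M=\sum_iS_i\partial_i$, where the real symmetric matrix $S(\xi)=\sum\xi_iS_i$
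maps $(E,H)$ to $(\xi\lrcorner H,\xi\wedge E)$. Moreover $M^3=\Delta M$. Let $M_0$ be
the operator $M$ on $\R^N$, and $\Pi_0$ the orthogonal projection onto its kernel. This
is the Fourier multiplier $1-S(\xi)^2/|\xi|^2$. Off the diagonal its integral kernel is
$\cO(|x-y|^{-N})$, so $\|\Pi_0\|_{kl}\leq c\,e_{kl}$.

We use the regularized Poincar\'e operators \cite[Section 3]{CM}. Given a real
$\vartheta\in C_c^\infty(U_1)$ with integral $1$, there are $L^2(U_1)$-bounded operators
$\mathcal R$, lowering the rank by one, such that for $E,\rot E\in L^2(U_1)$
\begin{equation}\label{homot}
\rot\mathcal RE+\mathcal R\rot E=E\quad(\text{rank}\geq1),\qquad
\mathcal R\rot E=E-\ip E\vartheta\quad(\text{rank }0).
\end{equation}
Put $YE=\eta E+d\eta\wedge\mathcal RE$. For pairs of forms on $\R^N$ define
\[
Y_0(E,H)=(YE,H)|_\Omega,\qquad Y_1(F,G)=(F,YG)|_\Omega.
\]
These operators are bounded and diagonal, and equal the identity outside $U_1$.

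\begin{lem}\label{inter}
$MY_0=Y_1M_0$ on $D(M_0)$, and $M_0Y_1^*=Y_0^*M$ on $D(M)$. If \eqref{CR} holds, there
is a bounded operator $Z=\chi_0Z\chi_0$ with values in $D_1$ such that
$MZ=1-Y_1Y_0^*$ on $\overline{\ran M}$.
\end{lem}

\begin{proof}
The form $YE$ vanishes near $\partial\Omega$, and by \eqref{homot}
\[
\rot YE=\eta\rot E+d\eta\wedge(E-\rot\mathcal RE)=Y\rot E.
\]
This is the first identity, and the second is its adjoint. Hence
$(1-Y_1Y_0^*)Mu=M(1-Y_0Y_1^*)u\in M(D_1)$ for $u\in D(M)$. By \eqref{CR}, $M|_{D_1}$ has
a bounded right inverse, which we extend by zero on $M(D_1)^\perp$. Its composition with
$1-Y_1Y_0^*$ is the required $Z$.
\end{proof}

We set
\[
W=\Lambda Y_0-Y_1,\qquad B=Y_1^*\Pi+Y_0^*\Pi_\reg=Y_0^*-W^*\Pi.
\]
Let $\eta_n=\eta(2^{-n}\cdot)$. We denote by $\Pi_n$, $\Pi_{\reg,n}$, $W_n$, $B_n$ the
corresponding operators for the truncated medium $\Lambda-\eta_nV$. Outside $U_1$ we
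have $W=V$ and $W_n=(1-\eta_n)V$. So Lemma \ref{prod} applies to $W_n$ and $W_n^*$.

\begin{lem}\label{static}
{\rm(i)} $\Pi_0B=Y_1^*\Pi$, $(1-\Pi_0)B=Y_0^*\Pi_\reg$ and
$\|\Pi\|_{kl}\leq c\,e_{kl}$. The same holds for the truncated media, uniformly in $n$.

{\rm(ii)} $\Pi_n$ is expandable, and its expansion consists of the constant term $\Pi$.

{\rm(iii)} If $f$ has bounded support, then $Bf\in L^1$. For large $l$ every constant
pair of forms equals $p(f):=\int Bf$ for some $f=\chi_lf$.
\end{lem}

\begin{proof}
(i) By Lemma \ref{inter}, $Y_1^*$ maps $\ker M$ into $\ker M_0$, and $Y_0^*$ maps
$\overline{\ran M}$ into $\overline{\ran M_0}$. This gives the identities. By the first
one, the bounded symmetric matrix $a_{kl}=\|\Pi\|_{kl}$ satisfies
\[
a_{kl}\leq c_0e_{kl}+c_0\sum_ie_{ki}2^{-\tau i}a_{il},\qquad k\geq1.
\]
Choose $k_0$ with $c_0\sum_{i>k_0}2^{-\tau i}\leq\frac12$, and put
$b_l=\max_{i\leq k_0}a_{il}$. Iterating the inequality in the range $k>k_0$ and using
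$e_{ki}e_{il}\leq e_{kl}$, we obtain $a_{kl}\leq c(e_{kl}+e_{k0}b_l)$. For $l\leq k_0$
this reads $a_{kl}\leq c\,e_{k0}$. By symmetry $b_l\leq c\,e_{0l}$ for all $l$, and
hence $a_{kl}\leq c\,e_{kl}$. The medium enters only through the lower bound of
$\Lambda$ and the bound of $\rho^\tau V$.

(ii) We have $\Pi_n-\Pi=\Pi_n\eta_nV\Pi$, where only shells $i\geq n$ contribute. For
these and $k,l\leq n$ we have $1\leq c(x_{kl}2^{i-k\vee l})^m$. Now apply \eqref{sum}.

(iii) For $f=\chi_lf$, part (i) gives
\[
\|W^*\Pi f\|_{L^1}\leq c\sum_k2^{(\nu-\tau)k}e_{kl}\|f\|=o(2^{\nu l})\|f\|
\qquad(l\to\infty).
\]
So $p(v\chi_l/\!\int\!\chi_l)\to v$ for every constant pair $v$. As these pairs form a
finite dimensional space, the claim follows.
\end{proof}

\begin{lem}\label{mlcp}
Assume that $\mathring R^p(\Omega)\cap D^p(\Omega)\hookrightarrow
L^2_{\rm loc}(\overline\Omega)$ is compact for all $p$. Then \eqref{CR} holds.
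\end{lem}

This compactness is assumed in \cite{P2}. It holds for Lipschitz domains \cite{Pi} and
for $\R^N$.

\begin{proof}
Let $(E,H)\in D_1$ be orthogonal to $D_1\cap\ker M$. The latter space contains
$(\rot\varphi,\dv\psi)$ for all $\varphi\in\mathring R^{q-1}(\Omega)$ and
$\psi\in D^{q+2}(\Omega)$ which vanish outside $U_1$. Hence $\dv E=0$ and $\rot H=0$ in
$\Omega\cap U_1$, and $(1-\eta)H\in\mathring R^{q+1}(\Omega)$. The graph norm therefore
controls $(1-\eta)E$ and $(1-\eta)H$ in $\mathring R\cap D$. By Gaffney's inequality in
the ball it controls $\eta E$ and $\eta H$ in $H^1(U_1)$. Thus these pairs embed
compactly into $L^2$, and the range is closed.
\end{proof}

\section{Low frequency asymptotics}

We prove that (a) implies (b), choosing $\sigma<s,-t$. There are four steps:
\begin{description}
\item[\sf step one:] small media in $\R^N$ at frequencies of size one;
\item[\sf step two:] the far part $\eta_nV$ of the medium in $\R^N$;
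\item[\sf step three:] the obstacle and the near part of the medium;
\item[\sf step four:] identification of the coefficients.
\end{description}
Let $G_z$ be the fundamental solution of $z^2-\Delta$. Since $M^3=\Delta M$,
\begin{equation}\label{free}
\cF(z):=(1-z^{-1}M_0)^{-1}=1+(M^2+zM)G_z*\,.
\end{equation}

\subsection{First step}

\begin{lem}\label{lap}
There are $\kappa,c>0$, depending only on $N$, $\delta$ and $\sigma$, with the following
property. Let $V_1,V_2$ be Hermitian matrix functions on $\R^N$ with $|V_1|\leq\kappa$
and $|\nabla V_1|+|V_2|\leq\kappa\rho^{-1-\delta}$. Then
$T(z)=(1+V_1+V_2-z^{-1}M_0)^{-1}$ extends continuously in $B_{\sigma,-\sigma}$ to
$\{\re z\geq0,\ \frac12\leq|z|\leq2\}$, with norm at most $c$.
\end{lem}

\begin{proof}
We mollify $V_1$ at unit scale and add the difference to $V_2$. Then also
$|\nabla^2V_1|\leq c\kappa\rho^{-1-\delta}$. Since $V_2$ has norm at most $c\kappa$ in
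$B_{-\sigma,\sigma}$, a Neumann series reduces the claim to $V_2=0$. We write $V=V_1$.

Next we reduce to regular data. Let $\varphi$ be a Fourier multiplier whose symbol lies
in $C_c^\infty$ and equals $1$ for $|\xi|\leq3$. By \eqref{free}, the symbol of
$\cF^\sharp=\cF(z)(1-\varphi)$ and its gradient are bounded and depend continuously on
$z$ in the supremum norm. So $\cF^\sharp$ is a continuous family of bounded operators in
$L^2_a$ for $|a|\leq1$. We have $T(1+V\cF^\sharp)=\cF^\sharp+T\varphi$ and
$(1+\cF^\sharp V)T=\cF^\sharp+\varphi T$, whence
\[
(1+\cF^\sharp V)\,T\,(1+V\cF^\sharp)
=(1+\cF^\sharp V)\cF^\sharp+\cF^\sharp\varphi+\varphi T\varphi.
\]
For small $\kappa$ the outer factors on the left are invertible in $L^2_{\pm\sigma}$. By
polarization it suffices to treat $\ip{T(z)f}f$, uniformly for
$\|f\|_\sigma+\|\nabla f\|_\sigma\leq1$.

Assume $\im z\leq0$; otherwise replace $i$ by $-i$ below. Let $0\leq\psi\leq1$ be a test
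function which equals $1$ near $0$. For $0<y\leq1$ put
\[
z_y=e^{iy}z,\qquad \Lambda_y=1+V+iy\,\psi(yx)\,x\cdot\nabla V,\qquad f_y=\psi(yx)f.
\]
As $\re z_y\geq y/4$, we have $\re(z_y\Lambda_y)\geq y/8$ for small $\kappa$. Hence
$T_y=(\Lambda_y-z_y^{-1}M_0)^{-1}$ exists, and $h(y)=\ip{T_yf_y}{f_y}$ satisfies
\[
\|T_yf_y\|^2+\|T_y^*f_y\|^2\leq c\,y^{-1}|h(y)|,\qquad|h(1)|\leq c.
\]
Let $A=x\cdot\nabla+\nu$ be the generator of dilations. Differentiating
$e^{aA}T_ye^{-aA}=(\Lambda_y(e^a\cdot)-e^{-a}z_y^{-1}M_0)^{-1}$ at $a=0$, we find, as
forms on $D(A)$,
\[
\partial_yT_y=i[A,T_y]-T_yQ_yT_y,\qquad Q_y=(\partial_y-i\,x\cdot\nabla)\Lambda_y.
\]
With $U=x\cdot\nabla V$,
\[
Q_y=i\big(\psi(yx)-1+yx\cdot(\nabla\psi)(yx)\big)U+y\,x\cdot\nabla\big(\psi(yx)U\big).
\]
Since $|U|\leq c\rho^{-\delta}$ and $|x\cdot\nabla U|\leq c\rho^{1-\delta}$, we get
$|Q_y|\leq cy^\delta$. Also $\|Af_y\|+\|\partial_yf_y\|\leq cy^{\sigma-1}$. Therefore
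\[
|h'|\leq c\,y^{\sigma-3/2}|h|^{1/2}+c\,y^{\delta-1}|h|
\leq c\,(y^{\sigma-3/2}+y^{\delta-1})(1+|h|).
\]
Both powers of $y$ are integrable. So $h$ is bounded and converges as $y\to0$, uniformly
in $z$ and $f$. For $\re z>0$ the limit is $\ip{T(z)f}f$. For fixed $y$, the operator
$T_y$ is norm continuous in $z$ up to $\re z=0$. This proves the lemma.
\end{proof}

\subsection{Second step}

In terms of modified Bessel functions, $G_z=r^{2-N}g(zr)$ and
$\partial_rG_z=r^{1-N}g_1(zr)$, where
\[
g(\zeta)=(2\pi)^{-\nu}\zeta^{\nu-1}K_{\nu-1}(\zeta),\qquad
g_1(\zeta)=-(2\pi)^{-\nu}\zeta^\nu K_\nu(\zeta).
\]
By \eqref{free}, the convolution kernel of $\cF(z)$ away from $0$ is
$k_z(x)=r^{-N}\mathbf k(zr,x/r)$, with
\begin{equation}\label{kernel}
\mathbf k(\zeta,\theta)=(\zeta^2g-Ng_1)S(\theta)^2+\zeta g_1S(\theta)+g_1Q,\qquad
Q=\sum_iS_i^2=\begin{bmatrix}N-q&0\\0&q+1\end{bmatrix}.
\end{equation}
The operator $\cF(z)-\Pi_0$ is convolution with the locally integrable function
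$k_z-k_0$. The Bessel series give the locally uniformly convergent expansion
\begin{equation}\label{series}
\mathbf k(\zeta,\theta)=\sum_{j\geq0}\zeta^j\big(a_j(\theta)+b_j(\theta)\log\zeta\big),
\end{equation}
in which $b_j=0$ if $j<N$ or if $N$ is odd. They also show that $G_z$ is the sum of a
power series in $z^2$ and of $\ell(z)G_z^\flat$, where
\[
G_z^\flat=c_N(z/r)^{\nu-1}I_{\nu-1}(zr)=z^{N-2}\sum_{k\geq0}c_{N,k}(zr)^{2k},
\qquad c_{N,k}\neq0.
\]
Accordingly
\[
\cF(z)=\Pi_0+\sum_{j\geq1}z^j\Phi_j(\ell(z)),\qquad
\Phi_j(\ell)=\Phi_j(0)+\ell\,\Phi_j^\flat,
\]
where $\sum z^j\Phi_j^\flat$ has the kernel $(M^2+zM)G_z^\flat$. Each $\Phi_j^\flat$ has
a polynomial kernel, which vanishes for $j<N$ and equals $2c_{N,1}Q$ for $j=N$. We have
$M\cF=z(\cF-1)$ and $(z-M)(M^2+zM)G_z^\flat=M(z^2-\Delta)G_z^\flat=0$. Comparing
coefficients, we obtain for \emph{every} value of $\ell$
\begin{equation}\label{freerec}
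M_0\Phi_1=\Pi_0-1,\qquad M_0\Phi_{j+1}=\Phi_j\quad(j\geq1).
\end{equation}

\begin{lem}\label{far}
$\cF_n(z)=(1+\eta_nV-z^{-1}M_0)^{-1}$ is expandable with the coefficients
$\Pi_0,\Phi_1,\dots,\Phi_m$. For fixed $n$ it extends continuously in
$B_{\sigma,-\sigma}$ to $\re z=0$.
\end{lem}

\begin{proof}
Let $\phi$ be one of the functions $x^m$ or $\phi_j$, $j\geq1$, and let $\lambda>0$. A
convolution kernel bounded by $r^{-N}\phi(\lambda r)$ has block norms at most
$c\,e_{kl}\phi(\lambda2^{k\vee l})$. This follows from the Hilbert--Schmidt bound if
$|k-l|\geq2$, and from Young's inequality otherwise. By \eqref{series}, $\Phi_j$ is
therefore a coefficient of order $j$, and $\cF$ satisfies \eqref{E2}.

The dilation by $2^n$ turns $z$ into $2^nz$ and $\eta_nV$ into $\eta V(2^n\cdot)$. By
\eqref{split}, Lemma \ref{lap} applies for large $n$. With $\rho_n=\rho(2^{-n}\cdot)$ we
obtain the continuity and
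\[
\|\rho_n^{-\sigma}\cF_n\rho_n^{-\sigma}\|\leq c,\qquad
\|\rho_n^{-\sigma}(\cF_n-\cF)\rho_n^{-\sigma}\|\leq c|z|^{\tau'}.
\]
Here $\tau'=0$ if $\tau\leq1$. If $\tau>1$, we may take $\tau'=\tau$, because
$\cF-\cF_n=\cF\eta_nV\cF_n$ and $2\sigma\leq\tau$. In both cases $m\leq N+\tau'$, since
$m$ is an integer. The first bound gives \eqref{E1} for $k,l\geq n$.

If $Mu=zu$ in $U_{2^{n-1}}$, then $\Delta u=z^2u$ there. The interior supremum estimate
yields
\begin{equation}\label{interior}
\|\chi_ku\|\leq c\,e_{kn}\|\chi_{\leq n}u\|,\qquad k\leq n.
\end{equation}
The same holds for the adjoint equation $Mu=-\bar zu$. We apply \eqref{interior} to
$\cF_n\chi_lf$ and $\cF_n^*\chi_lf$ with $l>n$. This gives \eqref{E1} when exactly one
index exceeds $n$. Then we apply it to the ranges of $\cF_n-\cF$ and of its adjoint. For
$k,l\leq n$ this gives
\begin{equation}\label{diff}
\|\cF_n-\cF\|_{kl}\leq c|z|^{\tau'}e_{kn}e_{nl}
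\leq c|z|^{\tau'}e_{kl}x_{kl}^N\leq c\,e_{kl}x_{kl}^m.
\end{equation}
So \eqref{E2} carries over from $\cF$ to $\cF_n$.
\end{proof}

\subsection{Third step}

We define
\begin{align*}
P&=\Pi_n+Y_0(\cF_n-\Pi_0)B_n-zZ\Pi_{\reg,n},\\
\cE&=W_n(\cF_n-\Pi_0)B_n-z\Lambda Z\Pi_{\reg,n}.
\end{align*}

\begin{lem}\label{param}
$(\Lambda-z^{-1}M)P=1+\cE$.
\end{lem}

\begin{proof}
We have $z^{-1}M_0(\cF_n-\Pi_0)=(1+\eta_nV)\cF_n-1$ and
$W_n=\Lambda Y_0-Y_1(1+\eta_nV)$. By Lemma \ref{inter},
\[
(\Lambda-z^{-1}M)Y_0(\cF_n-\Pi_0)=W_n(\cF_n-\Pi_0)+Y_1(1-\Pi_0)-\eta_nV\Pi_0.
\]
By Lemma \ref{static} (i), composition with $B_n$ turns the last two terms into
$Y_1Y_0^*\Pi_{\reg,n}-\eta_nV\Pi_n$. The other two summands of $P$ contribute
\[
\Lambda\Pi_n-z\Lambda Z\Pi_{\reg,n}+(1-Y_1Y_0^*)\Pi_{\reg,n}.
\]
The claim follows from $(\Lambda-\eta_nV)\Pi_n+\Pi_{\reg,n}=1$.
\end{proof}

We use Lemmas \ref{static} and \ref{far}, and apply Lemma \ref{prod} to $W_n$, $W_n^*$
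and $\chi_0$. It follows that $P$, $\cE$ and all products $P\cE^i$ are expandable.
Neither $(\cF_n-\Pi_0)B_n$ nor $\cE$ has a constant term.

Write $\cE=\varrho\cE'$ with $\varrho=\sum_{k\leq n}2^{-\tau k/2}\chi_k$ and
$\cE'=\chi_{\leq n}\cE'$. With $\beta=\min\{\frac12,\frac\tau4\}$ we then have
\[
\|\cE'\|_{kl}\leq c\,2^{-\tau k/2}w_l\min\{1,x_{kl}\}^\beta.
\]
Summing the block norms, we see that $\cE'\in B_{s,0}$ and $P\varrho\in B_{0,t}$ are
uniformly bounded, and that
\[
\|\cE'\varrho\|\leq c\sum_{k,l\leq n}2^{-\tau(k+l)/2}\big(|z|2^{k+l}\big)^\beta
\leq c|z|^\beta.
\]
So for large $n$ the operator $1+\cE'\varrho$ is invertible, and hence so is $1+\cE$. By
Lemma \ref{param}, for every $K$,
\begin{equation}\label{neumann}
T=P(1+\cE)^{-1}=\sum_{i=0}^KP(-\cE)^i
-P\varrho\,(-\cE'\varrho)^K(1+\cE'\varrho)^{-1}\cE'.
\end{equation}
For $K\geq m/\beta$ the last term is $\cO(|z|^m)$ in $B_{s,t}$. Lemma \ref{weights},
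applied to the sum, yields
\begin{equation}\label{Texp}
T(z)=\sum_{j=0}^mz^jT_j(\ell(z))+\cO(|z|^m)\qquad\text{in }B_{s,t},
\end{equation}
with coefficients $T_j$ of order $j$. For fixed $n$ the operator $B_n$ is bounded in
$L^2_s$, because $W_n$ has bounded support. By Lemma \ref{far}, the right hand side of
\eqref{neumann} therefore extends continuously to $\re z=0$. The annuli
$\frac12<2^n|z|<2$ cover a punctured neighbourhood of $0$. Thus $T$ extends
continuously, and \eqref{Texp} persists for $\re z=0$.

\subsection{Fourth step}

By Lemma \ref{prod}, the coefficients of $P$ and $\cE$ are $P_0=\Pi$, $\cE_0=0$ and
\[
P_j=Y_0\Phi_jB-\delta_{j1}Z\Pi_\reg,\qquad
\cE_j=W\Phi_jB-\delta_{j1}\Lambda Z\Pi_\reg\qquad(j\geq1).
\]
By \eqref{neumann}, those of $T$ are given by the recursion
\begin{equation}\label{Trec}
T_0=\Pi,\qquad T_j=P_j-\sum_{i=1}^jT_{j-i}\cE_i,
\end{equation}
which does not involve $s$ or $t$. All block sums converge absolutely and $M$ is closed,
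so $M$ may be applied termwise. From \eqref{freerec} and Lemmas \ref{inter} and
\ref{static} we get $MP_1=-\Pi_\reg$ and $MP_{j+1}=Y_1\Phi_jB=\Lambda P_j-\cE_j$ for
$j\geq1$. Induction in \eqref{Trec} gives, for every $\ell$,
\[
MT_0=0,\qquad MT_1=\Lambda T_0-1,\qquad MT_{j+1}=\Lambda T_j\quad(1\leq j<m).
\]
Now put
\[
\cN_j=-T_{j+1}(0),\qquad\Gamma_j(\ell)=T_{j+N}(0)-T_{j+N}(\ell).
\]
Then \eqref{rec} holds. Dividing \eqref{Texp} by $-z$ gives \eqref{asym}, the term
$z^J\cN_J$ being absorbed by the remainder.

Each coefficient of $\Gamma_j$ is a finite sum of products containing some
$\Phi_i^\flat$. Since this factor has a polynomial kernel, truncation of the block sums
gives approximations of bounded rank. So the coefficient has finite rank. Finally
\eqref{Trec} gives $\Gamma_0=-\ell B^*\Phi_N^\flat B$, that is,
$\ip{\Gamma_0f}{f'}=-2c_{N,1}\ell\,\ip{Qp(f)}{p(f')}$. Lemma \ref{static} (iii) yields
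the rank stated in Remark B. This completes the proof that (a) implies (b).\qed

\subsection{The rank zero}\label{zero}

We prove Remark C by changing the whole space model. Choose $\vartheta$ supported inside
the obstacle and put $\Theta=(\vartheta,0)$. On $L^2(\R^N)\oplus\mathbb C$, where
$\mathbb C$ is counted to the shell $0$, consider the skew-adjoint operator
\[
M_0'(u,b)=\big(M_0u-b\Theta,\ip u\Theta\big).
\]
Set $Y_0(E,H,b)=(\eta E,H)|_\Omega$ and $Y_1(F,G,a)=(F,YG+a\,d\eta)|_\Omega$. Then
$MY_0=Y_1M_0'$ by \eqref{homot}. Direct substitution shows that
$\cF_n'=(1+\eta_nV-z^{-1}M_0')^{-1}$ is given by
\[
\cF_n'(f,a)=\big(\cF_nf-b\,z^{-1}\cF_n\Theta,\ b\big),\qquad
b=\frac{a+z^{-1}\ip{\cF_nf}\Theta}{1+z^{-2}\ip{\cF_n\Theta}\Theta}.
\]
The first two steps hold for every rank. By \eqref{free},
\[
z^{-1}\cF\Theta=(zG_z*\vartheta,\rot G_z*\vartheta),\qquad
z^{-2}\ip{\cF\Theta}\Theta=\ip{G_z*\vartheta}\vartheta.
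\]
The kernel in the first expression is $r^{1-N}\big(zr\,g(zr),g_1(zr)\,dr\big)$. The
second expression is positive at $z=0$ and contains no logarithm below the order
$z^{N-2}$. By \eqref{diff}, replacing $\cF$ by $\cF_n$ changes the first by
$\cO(2^{-(\nu-1)k}|z|^{\tau'}x_{k0}^{N-1})$ on a shell $k\leq n$, and the second by
$\cO(|z|^{N-2+\tau'})$. Our hypothesis gives $m\leq N-2+\tau'$. For $k>n$, \eqref{E1}
gives $\|\chi_kz^{-1}\cF_n\Theta\|\leq c\,w_k2^{-(\nu-1)n}$. The same bounds hold for
$\cF_n^*$.

Now replace $N$ by $N-2$ in the definitions of $\nu$, $\alpha$ and $\phi_j$. In this
sense all factors in the formula for $\cF_n'$ are expandable. By Lemma \ref{prod}, with
$W=\chi_0$, so is $\cF_n'$. Its constant term does not depend on $V$, and by the
spectral theorem it is the orthogonal projection onto $\ker M_0'$. Lemma \ref{inter},
Lemma \ref{static} (i), (ii) and the third step use the model only through these facts,
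the continuity up to $\re z=0$ and the relation $MY_0=Y_1M_0'$. They again yield
\eqref{Texp}.\qed

\section{Sharpness}

Let again $q\geq1$. With $\mathsf I(E,H)=(E,-H)$ we have
\begin{equation}\label{adj}T(z)^*=\mathsf I\,T(\bar z)\,\mathsf I.\end{equation}

\subsection{The weights}

Assume (b). Then $T$ has an expansion in $B_{s,t}$ in the functions $z^j(\log z)^p$, with
remainder $\cO(|z|^m)$. By \eqref{adj} it has one in $B_{-t,-s}$ too. By uniqueness, the
terms of order $j<m$ are in both cases those of \eqref{Texp}. It therefore suffices to
derive $t<-\frac12$, $s-t\geq m$ and $t<\nu-m$.

Suppose $t\geq-\frac12$. Let $f$ have bounded support, let $0<\omega<\hat\omega$, and put
$u=T(z)f\in L^2_{-1/2}$. We test $(\Lambda-z^{-1}M)u=f$ with $(1-\eta_k)u$. As $z$ is
imaginary, this gives $|\im\ip fu|\leq c_\omega2^{-k}\|\chi_ku\|^2\to0$. By Stone's
formula and density, the operator $i\Lambda^{-1}M$, which is selfadjoint for
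$\ip{\Lambda\,\cdot}\cdot$, has no spectrum in $(0,\hat\omega)$. This is false, because
plane waves cut off to large distant balls form Weyl sequences. Hence $t<-\frac12$.

Next let $f=\chi_lf$, and for $j<m$ let $u_j=T_j(\ell(1))f$ be the coefficient of
$z^j(\log z)^0$ in $T(z)f$. Subtract from $T(z)f$ all terms of the expansion which are
not $\cO(z^m)$, and divide by $z^m$. Along a sequence $z\downarrow0$ the result has a
weak limit $u_m$ with $\|u_m\|_t\leq c\|f\|_s$. Comparing coefficients in
$MTf=z(\Lambda Tf-f)$ gives $Mu_j=\Lambda u_{j-1}-\delta_{j1}f$ for $1\leq j\leq m$.
Hence, as distributions in $\Omega$,
\[
M^mu_m=\Pi f-f+\sum_{j<m}M^jVu_j.
\]
Let $v$ be a test form in $\{\frac12<r<1\}$. Put $v_R=R^{-\nu}v(\cdot/R)$, where $R=2^k$
and $k\geq\max\{l,1\}$. Since $\|\chi_ku_j\|\leq c\,e_{kl}\phi_j(R)\|f\|$ for $j<m$, we
obtain
\begin{equation}\label{lower}
|\ip{\Pi f-f}{v_R}|\leq cR^{-m}\|\chi_ku_m\|+cR^{-\tau/2}e_{kl}\|f\|.
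\end{equation}

First take $v=M\psi\neq0$ with a test form $\psi$, and $f=v_R$. Then $\Pi f=0$, and
\eqref{lower} gives $\|v\|^2\leq cR^{s-t-m}+o(1)$. So $s-t\geq m$.

Second, by Lemma \ref{static} (iii), fix $f$ with $p=p(f)=(p_1,0)\neq0$. On the first
component $S(\theta)^2$ is a projection, so $Q-NS(\theta)^2$ has the eigenvalues $N-q$
and $-q$ there. Hence $k_0p\neq0$, and we choose $v$ with $\ip{k_0p}v\neq0$. The form
$\Pi_0v$ is bounded and continuous. By Lemma \ref{static},
\[
R^\nu\ip{\Pi f}{v_R}=\ip{Bf}{(\Pi_0v)(\cdot/R)}\longrightarrow\ip{k_0p}v\neq0.
\]
Now \eqref{lower} gives $\|\chi_ku_m\|\geq c^{-1}2^{(m-\nu)k}$ for all large $k$. As
$u_m\in L^2_t$, it follows that $t<\nu-m$. The Main Theorem is proved.\qed

\subsection{The boundary}

We prove part (i) of the Supplement. Suppose that
$\chi_0(\cL_\omega+z^{-1}\Pi)\chi_0$ stays bounded, and let $u\in D_1$. Then $\Pi Mu=0$.
By the spectral theorem $T(z)\to\Pi$ strongly as $z\downarrow0$, so
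\[
\cL_\omega Mu=u-T(z)\Lambda u\longrightarrow v:=u-\Pi\Lambda u.
\]
Thus $Mv=Mu$ and $\|\chi_0v\|\leq c\|Mu\|$. The form $Y_1^*u\in D(M_0)$ vanishes outside
$U_1$, and $\R^N$ satisfies \eqref{CR}. So there is $w\in D(M_0)$, vanishing outside
$U_1$, with $M_0w=Y_0^*Mu$ and $\|w\|\leq c\|Mu\|$. Then
$u'=(1-Y_0Y_1^*)v+Y_0w$ lies in $D_1$ and satisfies $Mu'=Mu$ and $\|u'\|\leq c\|Mu\|$.
Hence \eqref{CR} holds.\qed

\subsection{The rate of decay}

We prove part (ii) by Baire's theorem. Here $\tau=m-N\geq1$, and only real $z>0$ are
used. Let $\mathcal X$ be the completion of the real symmetric block diagonal
$C_c^\infty$-matrices in the norm $\sup\rho^\tau(|V|+\rho|\nabla V|)$, and let
$\mathcal B$ be its open ball of radius $\frac12$. For $V\in\mathcal B$ the corresponding
operator $T_V(z)$ has norm at most $2$ in $L^2$ and depends continuously on $V$.

Fix $a\in\mathbb N$, and let $\mathcal P$ be the span of the functions $z^j(\log z)^p$
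with $0\leq j\leq m$, $0\leq p\leq a$. For $0<R\leq\infty$ put
\[
[\varphi]_R=\inf_{\psi\in\mathcal P}\ \sup_{0<z<R}z^{-m}|\varphi(z)-\psi(z)|.
\]
Then $[R^m\varphi(\cdot/R)]_R=[\varphi]_1$. Since $\dim\mathcal P<\infty$, a bound for
this seminorm is inherited by pointwise limits, also when $R\to\infty$ simultaneously.
So
\[
\mathcal B_a=\big\{V\in\mathcal B:[\ip{T_V(\cdot)f}{f'}]_1\leq a\|f\|_a\|f'\|_a
\text{ for all }f,f'\in L^2_a\big\}
\]
is closed in $\mathcal B$. Every $V\in\mathcal B$ with an expansion as in (ii) lies in
some $\mathcal B_a$. It remains to show that $\mathcal B_a$ has no interior point.

Otherwise it has an interior point $V_0\in C_c^\infty$. Let $b$ be a real symmetric block
diagonal matrix in $C_c^\infty(\R^N\setminus\{0\})$ for which
$|b|_*=\sup r^\tau(|b|+r|\nabla b|)$ is small. Put $b_R=R^{-\tau}b(\cdot/R)$. Then
$V_0+b_R\in\mathcal B_a$ for large $R$.

Let $f$ have bounded support and $u=T_{V_0}(z)f$. Lemma \ref{inter} gives
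$Y_1^*u=\cF(z)(Y_0^*f-W^*u)$. As $z\downarrow0$, the argument of $\cF(z)$ tends to $Bf$
and keeps a fixed bounded support. So for $z=\zeta/R$ and $R\to\infty$ we have
$R^Nu(Rx)\to k_\zeta(x)p$, locally uniformly in $x\neq0$, where $p=p(f)$. By \eqref{adj},
$T_{V_0}(z)^*f'$ behaves in the same way, with the limit $k_\zeta(-x)p'$ and
$p'=\mathsf Ip(\mathsf If')$. By Lemma \ref{static} (iii), $p$ and $p'$ are arbitrary.

We apply the resolvent identity twice. The term of second order in $b_R$ is
$\cO(R^{-N-2\tau})$, and therefore
\[
R^m\ip{(T_{V_0}-T_{V_0+b_R})(\zeta/R)f}{f'}\longrightarrow
\Psi(\zeta):=\int\ip{b(x)k_\zeta(x)p}{k_\zeta(-x)p'}\,dx.
\]
By linearity, $[\Psi]_\infty\leq c|b|_*$ for all $b$, with $c$ depending on $p,p'$. Let
$\psi\in\mathcal P$ almost attain the infimum. Since $\Psi(\zeta)\to0$ as
$\zeta\to\infty$, the coefficient of $\zeta^m$ in $\psi$ is a constant of size at most
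$c|b|_*$. Letting $\zeta\to0$, we see that the same holds for the coefficient
$\Psi_m(\log\zeta)$ of $\zeta^m$ in the expansion of $\Psi$.

Now take $b=r^{-\tau}\beta_1(L^{-1}\log r)\beta_2(\theta)b_0$ with $L\geq1$, a nonzero
$0\leq\beta_1\in C_c^\infty(1,2)$, a smooth real $\beta_2$ and a constant matrix $b_0$.
Then $|b|_*$ is bounded in $L$. Let $h_m(\log\zeta,\theta)$ be the coefficient of
$\zeta^m$ in
\[
h=\ip{b_0\mathbf k(\zeta,\theta)p}{\mathbf k(\zeta,-\theta)p'}.
\]
Since $m-2N-\tau=-N$,
\[
\Psi_m(0)=\int\beta_1(y/L)\int_{S^{N-1}}\beta_2(\theta)h_m(y,\theta)\,d\theta\,dy.
\]
The inner integral is a polynomial in $y$. Boundedness as $L\to\infty$ forces it to
vanish. As $\beta_2$ is arbitrary, $h_m=0$ for all $b_0,p,p'$.

Let $\theta=(1,0,\dots,0)$, $v=(dx^1\wedge\dots\wedge dx^q,0)$ and
$v'=(dx^2\wedge\dots\wedge dx^{q+1},0)$. Then $S(\theta)v=0$ and $S(\theta)^2v'=v'$. By
\eqref{kernel}, the choice $b_0=1$, $p=p'=v$ gives $h=(N-q)^2g_1^2$. The choice
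$b_0=v\otimes v'+v'\otimes v$, $p=v$, $p'=S(\theta)v'$ gives $h=-(N-q)\zeta g_1^2$.
Writing $g_1^2=\sum_j\zeta^jc_j(\log\zeta)$ with polynomials $c_j$, we conclude that
$c_m=c_{m-1}=0$.

With $X=\zeta\partial_\zeta$, Bessel's equation reads $X(X-N)g_1=\zeta^2g_1$. It implies
\[
X(X-N)(X-2N)g_1^2=4\zeta^2(X-N+1)g_1^2.
\]
So $c_j=0$ implies $(j-N-1)c_{j-2}+c_{j-2}'=0$, and hence $c_{j-2}=0$ if $j\geq N+2$. One
of the numbers $m-1,m\geq N$ has the parity of $N$, and we arrive at $c_N=0$. But
$g_1(0)\neq0$, and $g_1$ is an even entire function plus a nonzero multiple of
$\ell(\zeta)\zeta^\nu I_\nu(\zeta)$. Thus $g_1^2$ contains the term
$\ell(\zeta)\zeta^N$ with a nonzero factor, a contradiction.\qed

\subsection{Slowly decaying media}

Part (iii) is a construction of Wigner--von Neumann type in Pr\"ufer variables; compare
\cite{KLS}. Let $\mu=1$ and $\varepsilon=1+v(r)$ with $v=0$ on $[0,2]$, and let $\xi\neq0$
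be a constant $(q+1)$-form. For $\omega>0$ put
\[
E=r^{-(N+1)/2}y(r)\,x\lrcorner\xi,\qquad H=i\omega^{-1}\rot E.
\]
Then $\dv E=0$. The pair $u_\omega=(E,H)$ solves $(M+i\omega\Lambda)u_\omega=0$ if $y$ is
the regular solution, $y\sim r^{(N+1)/2}$ at $0$, of
\[
y''+(\omega^2+U)y=0,\qquad U=\omega^2v-\frac{N^2-1}{4r^2}.
\]
With $\omega y=A\sin\varphi$ and $y'=A\cos\varphi$ we have
\begin{equation}\label{pruefer}
\varphi'=\omega+\frac U\omega\sin^2\varphi,\qquad
(\log A)'=-\frac U{2\omega}\sin2\varphi.
\end{equation}
Moreover $r^{N-1}|u_\omega|^2\leq c_\omega A^2$ for $r\geq1$.

Let $(\omega_j)$ run through each of the numbers $1,\frac12,\frac13,\dots$ infinitely
often. Suppose $v$ has been defined on $[0,a]$ and vanishes near $a$. Extending it by
zero, we may assume $a\geq j+1/\omega_j$. For $r\geq a$ put
$v=\beta(r)r^{-1}\sin2\varphi$, where $\beta$ rises from $0$ to $1$ on $[a,a+1]$. Here
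$\varphi$ solves the resulting first equation of \eqref{pruefer} with $\omega=\omega_j$,
starting from the Pr\"ufer angle of $y$ at $a$. If we keep $\beta=1$, then
$\varphi'\to\omega_j$, so $\int^\infty r^{-1}\sin^22\varphi\,dr=\infty$ and $A\to0$. We
may thus choose $R_j>a+1$ with
\[
\|u_{\omega_j}\|^2_{L^2(U_{R_j})}\leq R_j/j.
\]
We let $\beta$ fall to $0$ on $[R_j,R_j+1]$ and continue with $j+1$. As $|\varphi'|\leq c$
uniformly in $j$, the resulting smooth $v$ satisfies $|v|\leq\frac12$ and
$|v|+|v'|\leq c/\rho$.

Fix one of the frequencies $\omega$, and put $u=u_\omega$ and $f=\chi_0u\neq0$. For large
$j$ with $\omega_j=\omega$ let $R=R_j$ and $w=\cL_{\omega+i/R}f$. Testing the equation
for $w$ with $w$ gives $\|w\|^2\leq cR|\ip wf|$. Testing it with $(1-\eta(\cdot/R))u$
gives
\[
\|f\|^2\leq cR^{-1}\|w\|\,\|u\|_{L^2(U_R)}\leq c\,j^{-1/2}|\ip wf|^{1/2}.
\]
Hence $|\ip{\cL_{\omega+i/R_j}f}f|\to\infty$ along these $j$.\qed

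\end{document}
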